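\documentclass[a4paper,leqno,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\statement}[2]{\medbreak\indent{\bf #1.\enspace}{\sl #2}\par\medbreak}
\newcommand{\heading}[1]{\bigskip\centerline{#1}\medskip}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}

\begin{document}

\title{Balanced presentations of $\SL(2,p^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1980, Campbell and Robertson defined $\SL(2,p)$ by two generators and
two relations. Wilson conjectured that the universal cover of every nonabelian
finite simple group can be so defined, but no further infinite family
has been known. We prove the conjecture for $\SL(2,p^2)$, for all primes
$p\equiv 13,\ 17 \pmod{20}$. We also present $\SL(2,p)\times\SL(2,p)$ with two
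generators and two relations for a set of primes of density $1/8$.
The proof uses the Hilbert modular group of $\mathbf Q(\sqrt5)$.
\end{abstract}

\bigskip

In 1980, Campbell and Robertson [CR] found that $\SL(2,p)$, for an odd prime $p$,
can be defined by two generators and two relations. A presentation of a finite
group has at least as many relations as generators. When the two numbers agree,
the presentation is called {\it balanced}, and the Schur multiplier of the group
must vanish. Wilson [W] conjectured that for quasisimple groups there is
no other obstruction: {\it the universal central extension of every nonabelian
finite simple group has a presentation with two generators and two relations.}

The conjecture has been verified by machine for many groups of small order
(see [CHRR]). Presentations with a bounded number of relations were given for
$\PSL(2,p^n)$ by Campbell, Robertson and Williams [CRW1], and for all nonabelian
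finite simple groups other than ${}^2G_2(q)$ by Guralnick, Kantor, Kassabov and
Lubotzky [GKKL1], [GKKL2]. For $\SL(2,q)$ the profinite analogue of the conjecture
is known (see [GKKL3]). But the groups $\SL(2,p)$ are the only infinite family
for which these authors record a proof of the conjecture itself, and we know of
no later one. In this paper we obtain a second family.

Let us recall how [CR] proceeds. Its starting point is the presentation
$$
\PSL(2,p)=\langle x,y \mid x^2=(xy)^3=(xy^4xy^{(p+1)/2})^2=y^p=1\rangle
$$
of Sunday [Su]. The four relators are proper powers, and they are combined in pairs:
\begin{equation}
x^2=(xy)^3, \qquad (xy^4xy^{(p+1)/2})^2y^px^{2[p/3]}=1 \qquad (p\geq5).
\tag{1}
\end{equation}
One shows that (1) defines a perfect central extension of $\PSL(2,p)$, which
is universal because the presentation is balanced.
Over $\mathbf F_{p^2}$ the unipotent subgroup is no longer cyclic. One has to say
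that it is commutative, that it has exponent $p$, and how the torus acts on it,
and there are too many relators to be paired in this way.

We will dispose of two of them. Put $\epsilon=(1+\sqrt5)/2$,
$\OO=\mathbf Z[\epsilon]$ and
$$
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
h=\begin{pmatrix}\epsilon&0\\0&1\end{pmatrix},\qquad
u=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
$$
These matrices generate a subgroup $\Gamma^{\ast}$ of $\PGL(2,\OO)$ in which
$\PSL(2,\OO)$ has index $2$. By a theorem of Yoshida [Y],
$\Gamma^{\ast}$ is defined by the relations
\begin{equation}
w^2=(hw)^2=(wu)^3=1,
\tag{2}
\end{equation}
\begin{equation}
h^2uh^{-1}=uhu,
\tag{3}
\end{equation}
\begin{equation}
[u,huh^{-1}]=1.
\tag{4}
\end{equation}
Our first observation is that (4) is almost superfluous: in the group defined
by (2) and (3), the commutator in (4) generates a cyclic {\it normal} subgroup.
Such a subgroup is central in every perfect quotient, so it does no harm.

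The relations (2) define the free product of three cyclic groups of orders
$2$, $2$, $3$. The second step is to declare one involution to be a conjugate
of the other, by a word in the remaining two generators.
This costs nothing, since it eliminates a generator together with its relator.
On the other hand it is a new relation in $\Gamma^{\ast}$, and by the congruence
subgroup property it cuts out a congruence quotient. We will use it in place of
$u^p=1$. Explicitly, let $W$ and $C$ be words in two letters, and define
words in $x$ and $y$ by
\begin{equation}
\begin{aligned}
&A=W(x,y)\,x\,W(x,y)^{-1}, \qquad B=C(A,y)^{-1}\,x\,C(A,y),\\
&H=BA, \qquad U=Ay, \qquad r=UHUHU^{-1}H^{-2}.
\end{aligned}
\tag{5}
\end{equation}
The last step is to control the level of the congruence quotient. We choose $W$
so that the level is divisible by $p$, and then we choose $C$ so as to remove
every other factor.

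Call an integer $m>1$ {\it admissible} if it is squarefree and prime to $10$, and
$\epsilon$ is a square in $\OO/m\OO$. Our result is the following.

\statement{Theorem}{Let $m$ be admissible. There exist words $W$ and $C$ such that,
with $r$ given by {\rm (5)},
$$
\SL(2,\OO/m\OO)\cong\langle x,y\mid x^2=y^3=r\rangle .
$$}

An odd prime $p\equiv\pm2\pmod5$ is inert in $\OO$. Then $\epsilon$ is a square in
$\OO/p\OO=\mathbf F_{p^2}$ if and only if its norm $-1$ is a square in $\mathbf F_p$.
A prime $p\equiv\pm1\pmod5$ is admissible if and only if it splits completely in
$\mathbf Q(\sqrt{\epsilon},\sqrt{-1})$, a normal field of degree $8$.
Thus the Theorem contains:

\statement{Corollary}{{\rm (i)} For every prime $p\equiv13$ or $17\pmod{20}$, the group
$\SL(2,p^2)$ has a presentation with two generators and two relations.
So Wilson's conjecture holds for these groups $\PSL(2,p^2)$.

{\rm (ii)} The group $\SL(2,p)\times\SL(2,p)$ has a presentation with two generators and
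two relations for every prime $p=29,\,89,\,101,\,181,\ldots$ which splits completely in
$\mathbf Q(\sqrt{\epsilon},\sqrt{-1})$.}

The result closest to (ii) seems to be the presentation of
$\PSL(2,p)\times\PSL(2,p)$ in [CRW2], which has two more relations than generators.
We do not prove Wilson's conjecture for the other groups $\SL(2,q)$;
the limits of the method are explained at the end of the paper.

\medskip

The paper is arranged as follows. Section 1 collects facts on central extensions
and on $\SL(2)$ over finite rings. In section 2, we show that (4) can be omitted,
and we determine the quotient of $\Gamma^{\ast}$ by one element.
In section 3, we eliminate a generator and choose $W$. In section 4, we choose $C$
and prove the Theorem. Section 5 compares the construction with that of [CR].

\bigskip

{\bf Notation.} We write $[a,b]=aba^{-1}b^{-1}$. The entries of a $2\times2$ matrix
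$X$ are denoted by $X_{ij}$. For a field $k$, we identify $\PSL(2,k)$ with the subgroup of
$\PGL(2,k)$ represented by the matrices of square determinant. The letters $\pp$ and $\qq$
stand for nonzero prime ideals of $\OO$. The {\it level} of $R\in\GL(2,\OO)$ is the
ideal $(R_{11}-R_{22},\,R_{12},\,R_{21})$; it is the smallest ideal modulo which
$R$ is scalar. Besides $w$, $h$, $u$, we use the matrices
$$
b=hw=\begin{pmatrix}0&\epsilon\\-1&0\end{pmatrix},\qquad
s=wu=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\qquad
u^t=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
$$

\heading{\S1. Preparations on central extensions and finite groups}

{\bf 1.1.} A central extension $\widetilde E$ of a perfect group is universal if and only if
$H_1(\widetilde E,\mathbf Z)=H_2(\widetilde E,\mathbf Z)=0$ (cf.\ [Mi], \S5).
The following lemma is a form of the device used in [CR]. Let $d$ be the homomorphism
from the free group on $x$, $y$ to $\mathbf Z$ with $d(x)=3$, $d(y)=2$.

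\statement{Lemma 1.1}{Let $r$ be a word with $d(r)=5$ and put
$E=\langle x,y\mid x^2=y^3=r=1\rangle$. Suppose that $E$ has a cyclic normal subgroup
whose quotient is a central extension of a group $G$. Then
$\widetilde E=\langle x,y\mid x^2=y^3=r\rangle$ is the universal central
extension of $G$.}

{\bf Proof.} The map $d$ identifies the abelianization of
$\langle x,y\mid x^2=y^3\rangle$ with $\mathbf Z$, and $d(x^2r^{-1})=1$.
So $\widetilde E$ is perfect. Its presentation complex has Euler characteristic $1$ and
trivial $H_1$, hence trivial $H_2$. Therefore $H_2(\widetilde E,\mathbf Z)=0$.

The element $x^2$ is central in $\widetilde E$, and the quotient by it is $E$.
A cyclic normal subgroup of the perfect group $E$ is central, since its automorphism
group is abelian. Thus $\widetilde E\to G$ is a composite of three central extensions.
Now if $Z_1\subset Z_2$ are normal subgroups of $\widetilde E$ such that $Z_1$ is central and
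$Z_2/Z_1$ is central in $\widetilde E/Z_1$, then $Z_2$ is central. Indeed, for $z\in Z_2$, the map
$g\mapsto[g,z]$ is a homomorphism from $\widetilde E$ to the abelian group $Z_1$, so it is trivial.
Applying this twice, we see that $\widetilde E\to G$ is a central extension. \qed

\medskip

{\bf 1.2.} Let $p\geq13$ be a prime and let $k$ be a field with $p$ or $p^2$ elements.
We will use the following classical facts; for (a), (b) and (c) see [Hu], V.25.7, II.8.5
and II.8.27 respectively.

\smallskip

(a) $\SL(2,k)$ is the universal central extension of the simple group $\PSL(2,k)$.

(b) All involutions of $\PSL(2,k)$ are conjugate.

(c) (Dickson) A proper subgroup of $\PSL(2,k)$ either has a normal $p$-subgroup with
cyclic quotient, or is dihedral, or is isomorphic to $A_4$, $S_4$ or $A_5$, or else
$|k|=p^2$ and it is isomorphic to $\PSL(2,p)$ or $\PGL(2,p)$.

(d) Every automorphism of $\PSL(2,p)$ is induced by an element of $\PGL(2,p)$.

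\medskip

{\bf 1.3.} Over any commutative ring we have
\begin{equation}
u^t\begin{pmatrix}\alpha&\beta\\ \kappa&-\alpha\end{pmatrix}u^{-t}
=\begin{pmatrix}\alpha+\kappa t&\beta-2\alpha t-\kappa t^2\\
\kappa&-\alpha-\kappa t\end{pmatrix}.
\tag{1.1}
\end{equation}

\statement{Lemma 1.2}{Let $R\in\GL(2,\OO)$ and $S=\SL(2,\OO/\qq^n)$ with $n\geq2$.
Let $M$ be a normal subgroup of $S$ which contains $[R,g]$ for every $g\in S$.

{\rm (i)} If $R$ is not scalar modulo $\qq$, then $M=S$.

{\rm (ii)} If $\qq\nmid10$, and $R$ is scalar modulo $\qq$ but not modulo $\qq^2$,
then $M$ contains the kernel of $S\to\SL(2,\OO/\qq)$.}

{\bf Proof.} Put $k=\OO/\qq$ and let $q$ be its characteristic. Let $S_i$ be the kernel of
reduction modulo $\qq^i$ on $S$. Then $S_1$ is a $q$-group. Since $2$ and $3$ are inert,
we have $|k|\geq4$. Hence every proper normal subgroup of $\SL(2,k)$ is central.
Moreover $\OO/\qq^n$ has a unit $t$ such that $t^2-1$ is a unit, so every elementary
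matrix is a commutator in $S$, and $S$ is perfect.

(i) Suppose that the image of $M$ in $\SL(2,k)$ is central. Then $g\mapsto[R,g]$ is
a homomorphism from $\SL(2,k)$ to its center. It must be trivial, which makes $R$
scalar modulo $\qq$, contrary to the assumption. Hence $MS_1=S$. So $S/M$ is a perfect
$q$-group, and $M=S$.

(ii) Here $q$ is odd and is a prime element at $\qq$. For $1\leq i<n$, the map
$1+q^iX\mapsto X$ identifies $S_i/S_{i+1}$ with the additive group
$\mathfrak{sl}(2,k)$ of matrices of trace $0$. Let $L$ be the image of $M\cap S_1$ in
$\mathfrak{sl}(2,k)$. It is an additive subgroup stable under conjugation by $\SL(2,k)$.
Write $R\equiv\lambda(1+qX)\pmod{\qq^2}$, where $X$ is not scalar modulo $\qq$. Then
$$
[R,g]\equiv1+q(X-gXg^{-1})\pmod{\qq^2},
$$
so $L\neq0$. A nonzero element of $L$ is not scalar, so it has a conjugate whose
lower left entry $\kappa$ is nonzero. Taking the second difference of (1.1) at
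$t=0,1,2$, we find $\left(\begin{smallmatrix}0&-2\kappa\\0&0\end{smallmatrix}\right)\in L$.
Conjugation by diagonal matrices multiplies this element by arbitrary nonzero squares,
and every element of $k$ is a sum of squares. Hence $L$ contains
$\left(\begin{smallmatrix}0&k\\0&0\end{smallmatrix}\right)$ and its conjugates,
so $L=\mathfrak{sl}(2,k)$. Since $(1+q^iX)^q\equiv1+q^{i+1}X\pmod{\qq^{i+2}}$ for $i\geq 1$,
it follows that $M\cap S_i$ maps onto $S_i/S_{i+1}$ for all $1\leq i<n$.
Therefore $M\supset S_1$. \qed

\heading{\S2. The Hilbert modular group of $\mathbf Q(\sqrt5)$}

{\bf 2.1.} Put $\Gamma=\PSL(2,\OO)$ and let $\Gamma^{\ast}=\Gamma\sqcup h\Gamma\subset\PGL(2,\OO)$.
We rely on two known theorems.

\statement{Theorem Y}{The group $\Gamma^{\ast}$ is generated by $w$, $h$, $u$, and
{\rm (2), (3), (4)} are defining relations.}

This is Theorem 6.1 of [Y], where the generators are called $\sigma$, $\nu$, $\tau$;
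it is deduced there from Theorem A.1. Presentations of $\Gamma$ had been obtained
earlier by Kirchheimer and Wolfart [KW].

\statement{Theorem S}{Every normal subgroup of $\SL(2,\OO)$ which is not contained in
$\{\pm1\}$ contains the kernel of $\SL(2,\OO)\to\SL(2,\OO/\mathfrak n)$ for some nonzero
ideal $\mathfrak n$.}

This is due to Serre [Se], \S\S1--2. One may also combine the congruence subgroup
property proved there with the normal subgroup theorem of Margulis [Ma].
We recall that the reduction maps in Theorem S are surjective.

\medskip

{\bf 2.2.} Let $\Delta$ be the abstract group with generators $w$, $h$, $u$ and
relations (2) and (3). All calculations in this subsection take place in $\Delta$.
Put $u_i=h^iuh^{-i}$ and $c=[u_0,u_1]$.

\statement{Proposition 2.1}{The cyclic group $\langle c\rangle$ is normal in $\Delta$,
and $\Delta/\langle c\rangle\cong\Gamma^{\ast}$.}

{\bf Proof.} By Theorem Y, the second assertion follows from the first.
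Let $N$ be the normalizer of $\langle c\rangle$. From (2) we have
\begin{equation}
wh^i=h^{-i}w,\qquad uwu=wu^{-1}w,\qquad u^{-1}wu^{-1}=wuw,
\tag{2.1}
\end{equation}
and from (3) we have
\begin{equation}
u_{i+2}=u_iu_{i+1},\qquad i\in\mathbf Z.
\tag{2.2}
\end{equation}
Hence
\begin{equation}
hch^{-1}=[u_1,u_0u_1]=[u_1,u_0]=c^{-1},
\tag{2.3}
\end{equation}
so $h\in N$. Next put $v=u_1(hw)u_1^{-1}=huwu_1^{-1}$. Then $v^2=1$.
Since $c=u_2u_0^{-1}u_1^{-1}$, we obtain from (2.1) and (3)
\begin{equation}
\begin{aligned}
cv&=u_2u^{-1}hwu_1^{-1}=h^2uh^{-2}\,(u^{-1}wu^{-1})\,h^{-1}\\
&=h^2uh^{-2}\,wuw\,h^{-1}=h^2\,uw\,(h^2uh^{-1})\,wh^{-2}\\
&=h^2\,(uwu)\,huwh^{-2}=(h^2wu^{-1})\,(wh)\,(uwh^{-2}).
\end{aligned}
\tag{2.4}
\end{equation}
This is a conjugate of $wh$. Therefore $(cv)^2=1$, that is, $vcv^{-1}=c^{-1}$,
and $v\in N$.

Consequently $N$ contains $g=cv\cdot hv$. By (2.4) and (2.1),
\begin{equation*}
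\begin{aligned}
g&=h^2wu^{-1}wh\,(uwuw)\,u_1^{-1}=h^2wu^{-1}\,(whw)\,u^{-1}u_1^{-1}\\
&=wh^{-2}u^{-1}h^{-1}u^{-1}u_1^{-1}=wh^{-3}(u_1u_0u_1)^{-1}=wh^{-3}u_3^{-1}.
\end{aligned}
\end{equation*}
It follows that $N$ contains
$$
(g^{-1}h^{-1}g)\,h^{-1}=u_3hu_3^{-1}h^{-1}=u_3u_4^{-1}=u_2^{-1}.
$$
As $h\in N$, all the $u_i$ lie in $N$, and so does $w=gu_3h^3$. Thus $N=\Delta$. \qed

\medskip

{\bf 2.3.} For a squarefree integer $m>1$, we put
$$
G_m=\prod_{\pp\mid m}\PSL(2,\OO/\pp).
$$
If $m$ is admissible, then $\det h$ is a square modulo every $\pp\mid m$,
so reduction gives a surjective homomorphism $\Gamma^{\ast}\to G_m$.

\statement{Proposition 2.2}{Let $m$ be admissible. Let $R\in\GL(2,\OO)$ have determinant
$\epsilon$ and level $m\OO$. Then the quotient $Q$ of $\Gamma^{\ast}$ by the normal closure
of the class of $R$ is a central extension of $G_m$.}

{\bf Proof.} Since $R$ is scalar modulo $m$, the map $\Gamma^{\ast}\to G_m$ factors through $Q$.
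The class of $R$ lies in $h\Gamma$, so $\SL(2,\OO)\to Q$ is surjective.
Its kernel $M$ contains $[R,g]$ for all $g\in\SL(2,\OO)$.
By Lemma 1.2 (i), $M$ maps onto $\SL(2,\OO/\qq^2)$ for $\qq\nmid m$; in particular $M$ is not central.
By Theorem S, $M$ is the inverse image of a normal subgroup $\overline M$ of a finite product
$$
\prod_{\qq}\SL(2,\OO/\qq^n).
$$
We may suppose that $n\geq2$ and that all prime ideals dividing $m$ occur.
The intersection of $\overline M$ with each factor satisfies the hypothesis of Lemma 1.2.
Hence $\overline M$ contains the whole factor if $\qq\nmid m$, and contains the kernel of reduction
modulo $\qq$ in that factor if $\qq\mid m$. We obtain surjections
$$
\SL(2,\OO/m\OO)\longrightarrow Q\longrightarrow G_m
$$
whose composite is the natural map. The kernel of the composite is central, hence so is
the kernel of $Q\to G_m$. \qed

\heading{\S3. Elimination of a generator}

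From now on $m$ is a fixed admissible integer.

\medskip

{\bf 3.1.} Let $W$ be a word in two letters. For a matrix $X$ of trace $0$ and determinant
$\epsilon$ over a commutative $\OO$-algebra, put
$$
Y(X)=W(X,s)\,X\,W(X,s)^{-1}.
$$
For a matrix $\gamma$ of determinant $1$, put $Y_\gamma=Y(\gamma b\gamma^{-1})$.
It has trace $0$ and determinant $\epsilon$, and its entries are polynomials over $\OO$
in the entries of $\gamma$. For $\gamma\in\SL(2,\mathbf Z)$, let $I(\gamma)$ be the level of
$w^{-1}Y_\gamma$. Then
\begin{equation}
I(\gamma)=\big((Y_\gamma)_{11},\ (Y_\gamma)_{12}+(Y_\gamma)_{21}\big).
\tag{3.1}
\end{equation}
An ideal $\mathfrak a$ contains $I(\gamma)$ if and only if
$Y_\gamma\equiv\lambda w\pmod{\mathfrak a}$ for some $\lambda\in\OO$. In that case
$\lambda^2\equiv\epsilon$, so $\lambda$ is a unit modulo $\mathfrak a$.

Since $w$ and $s$ generate $\SL(2,\mathbf Z)$, every $\gamma\in\SL(2,\mathbf Z)$ can be written
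as $C(w,s)$ with a word $C$.

\statement{Proposition 3.1}{Suppose that $\gamma=C(w,s)$ satisfies $I(\gamma)=m\OO$, and define
$r$ by {\rm (5)}. Then $\langle x,y\mid x^2=y^3=r\rangle\cong\SL(2,\OO/m\OO)$.}

{\bf Proof.} In $\Delta$ we take $w$, $b=hw$ and $s=wu$ as generators. The defining
relations become
$$
w^2=b^2=s^3=uhuhu^{-1}h^{-2}=1,\qquad\text{where } h=bw,\ u=ws.
$$
Next we write $y$ for $s$, and replace the generator $b$ by $x=C(w,y)\,b\,C(w,y)^{-1}$.
The relation $b^2=1$ is equivalent to $x^2=1$. Let $E$ be the quotient of $\Delta$ by
the relation
\begin{equation}
w=W(x,y)\,x\,W(x,y)^{-1}.
\tag{3.2}
\end{equation}
We eliminate $w$ by means of (3.2). Then $w$, $b$, $h$, $u$ turn into the words
$A$, $B$, $H$, $U$ of (5), and $w^2=1$ follows from $x^2=1$. Hence
$$
E=\langle x,y\mid x^2=y^3=r=1\rangle .
$$
By Proposition 2.1, $E$ has a cyclic normal subgroup whose quotient is $\Gamma^{\ast}$ modulo
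the normal closure of $w^{-1}Y_\gamma$. By Proposition 2.2, this quotient is a central
extension of $G_m$. We have $d(r)=d(U)=5$. So Lemma 1.1 shows that
$\langle x,y\mid x^2=y^3=r\rangle$ is the universal central extension of $G_m$.

Let $p$ be a prime factor of $m$. Since $\epsilon$ is a square modulo $p$, so is
its norm $-1$. As $p\neq2,5$, we have
\begin{equation}
p\equiv1\pmod4,\qquad p\geq13.
\tag{3.3}
\end{equation}
Thus (a) of \S1.2 applies to every factor of $G_m$. Universal central extensions
are compatible with finite products, so that of $G_m$ is
$\prod_{\pp\mid m}\SL(2,\OO/\pp)=\SL(2,\OO/m\OO)$. \qed

\medskip

{\bf 3.2.} We now choose $W$.

\statement{Lemma 3.2}{The images of $b$ and $s$ generate $G_m$.}

{\bf Proof.} Let $\pp\mid m$, let $p$ be the prime below $\pp$, and let $S$ be the subgroup of
$\PSL(2,\OO/\pp)$ generated by $b$ and $s$. These generators have orders $2$ and $3$.
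The matrix $bs=-hu$ has the eigenvalues $-\epsilon$ and $-1$, which are distinct modulo $\pp$.
So its order $n$ in $S$ is the order of $\epsilon$ in $(\OO/\pp)^{\times}$, and $n$ is prime to $p$.
For $j=1,\ldots,6$, the norm of $\epsilon^j-1$ has absolute value $1,1,4,5,11,16$.
By (3.3), we get $n\geq7$.

We go through the list (c) of \S1.2. A cyclic quotient of $S$ has order dividing $6$,
so the first case would give $n\mid6$. If $S$ were dihedral, then $\langle s\rangle$ would be
normal and $|S|\leq6$. The groups $A_4$, $S_4$, $A_5$ have no element of order greater than $5$.
In the last case, $p$ is inert and $n$ divides $p+1$ or $p-1$. But for inert $p$,
$\epsilon^p$ is congruent to the conjugate $-\epsilon^{-1}$ of $\epsilon$, so
$\epsilon^{p+1}\equiv-1$ and $\epsilon^{p-1}\not\equiv1\pmod{\pp}$.
Hence $S=\PSL(2,\OO/\pp)$.

A subgroup of a finite product of nonabelian simple groups which maps onto every factor
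is the whole product, unless two of its projections differ by an isomorphism of the factors.
Two factors of $G_m$ are isomorphic only when they belong to the two primes above a split $p$.
By (d) of \S1.2, an isomorphism between them preserves the $\mathbf F_p$-valued function
$\tr^2/\det$. The value of this function at $bs$ is the residue of
$(1+\epsilon)^2/\epsilon=2+\sqrt5$, which is different at the two primes. \qed

\medskip

The images of $b$ and $w$ in each factor of $G_m$ are involutions, so they are conjugate
in $G_m$ by (b) of \S1.2. By Lemma 3.2, there is a word $W$ such that
$W(b,s)\,b\,W(b,s)^{-1}=w$ in $G_m$. In other words,
\begin{equation}
I(1)\subset m\OO .
\tag{3.4}
\end{equation}
We fix such a word $W$.

\heading{\S4. Adjustment of the level}

{\bf 4.1.} The ideal $I(1)$ may be much smaller than $m\OO$. In this section we prove:

\statement{Proposition 4.1}{There exists $\gamma\in\SL(2,\mathbf Z)$ such that $I(\gamma)=m\OO$.}

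The Theorem follows at once from Propositions 3.1 and 4.1.

For a rational prime $q$, we say that $\gamma\in\SL(2,\mathbf Z)$ is {\it good at $q$} if
every $\qq\mid q$ divides $I(\gamma)$ and $m\OO$ to the same power. This depends only on
$\gamma$ modulo $q$ if $q\nmid m$, and only on $\gamma$ modulo $q^2$ if $q\mid m$.
We have to find a $\gamma$ which is good at all primes. We first treat each prime
separately, and then show that only finitely many primes matter on a suitable line.
The latter step is an elementary case of the familiar sieve for conditions of codimension two
(cf.\ [E]).

\medskip

{\bf 4.2.} If $z$ has determinant $1$ and commutes with $s$, then the definition of $Y$ gives
\begin{equation}
Y_{z\gamma}=zY_\gamma z^{-1}.
\tag{4.1}
\end{equation}
We also note that
\begin{equation}
sws^{-1}=\begin{pmatrix}1&1\\-2&-1\end{pmatrix},\qquad
sw-ws=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
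\tag{4.2}
\end{equation}
In particular $sws^{-1}$ is not a multiple of $w$ over any field.

\statement{Lemma 4.2}{For every prime $q$, some element of $\SL(2,\mathbf Z)$ is good at $q$.}

{\bf Proof.} There are at most two prime ideals $\qq$ above $q$. It is therefore enough to give
three candidates $\gamma_0$, $\gamma_1$, $\gamma_2$ such that each $\qq$ rules out at most one.

Suppose $q\nmid m$ and take $\gamma_j=s^j$. By (4.1), $Y_{\gamma_j}=s^jY_1s^{-j}$.
If two of these were multiples of $w$ modulo $\qq$, then, as $s^3=1$, so would be $sws^{-1}$.
This contradicts (4.2).

Suppose $q\mid m$. Since $\tr(2s+1)=0$, the matrix $z_j=1+jq(2s+1)$ belongs to
$\SL(2,\mathbf Z/q^2\mathbf Z)$. Let $\gamma_j\in\SL(2,\mathbf Z)$ be a lift of $z_j$.
By (3.4), $Y_1\equiv\lambda w\pmod{\qq}$ with $\lambda\notin\qq$.
Applying (4.1) over $\OO/\qq^2$, we get
$$
Y_{\gamma_j}\equiv Y_1+2jq\lambda(sw-ws)\pmod{\qq^2}.
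$$
Hence $\qq\mid I(\gamma_j)$ for all $j$. By (4.2), the second generator in (3.1) for $\gamma_j$ is
congruent modulo $\qq^2$ to $(Y_1)_{12}+(Y_1)_{21}+4jq\lambda$. Since $q\geq13$ is unramified,
this lies in $\qq^2$ for at most one $j\in\{0,1,2\}$. \qed

\medskip

{\bf 4.3.} Put $T_\gamma=\tr(\gamma b\gamma^{-1}s)$. For a matrix $X$ of trace $0$ we have
$\tr(Xs)=X_{11}-X_{12}+X_{21}$. Hence, if
$\gamma b\gamma^{-1}=\left(\begin{smallmatrix}\alpha&\beta\\ \kappa&-\alpha\end{smallmatrix}\right)$,
then (1.1) gives
\begin{equation}
T_{u^t\gamma}=\kappa t^2+(2\alpha+\kappa)t+T_\gamma .
\tag{4.3}
\end{equation}
Over a field of characteristic different from $2$, this polynomial in $t$ is never constant,
because $\alpha$ and $\kappa$ cannot both vanish.

\statement{Lemma 4.3}{There is a polynomial $D\in\OO[T]$ with $D(0)=-4\epsilon$ which has the
following property. If $k$ is a field which is an $\OO$-algebra, and $\gamma\in\SL(2,k)$
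satisfies $Y_\gamma\in kw$, then $D(T_\gamma)=0$.}

{\bf Proof.} Let $X$ have trace $0$ and determinant $\epsilon$, and put $T=\tr(Xs)$.
The Cayley--Hamilton identity and its polarization give
$$
X^2=-\epsilon,\qquad s^2=-s-1,\qquad sX=T-X-Xs.
$$
By these rules, every word in $X^{\pm1}$ and $s^{\pm1}$ is a linear combination of
$1$, $X$, $s$, $Xs$ whose coefficients are polynomials in $T$ over $\OO$, depending only on the word.
The traces of these four matrices are $2$, $0$, $-1$, $T$. So there is $P\in\OO[T]$,
independent of $k$ and $X$, such that
$$
\tr(Y(X)s)=P(\tr(Xs)).
$$
By (4.3), there exists a complex $X$ with $\tr(Xs)=0$. Since $Y(-X)=-Y(X)$, we get
$P(0)=-P(0)$, so $P(0)=0$.

If $Y_\gamma=\lambda w$, then $\lambda^2=\epsilon$ and
$P(T_\gamma)=\lambda\,\tr(ws)=-2\lambda$. Hence $D=P^2-4\epsilon$ has the required properties. \qed

\statement{Lemma 4.4}{The algebraic set
$Z=\{\gamma\in\SL(2,\mathbf C)\mid Y_\gamma\in\mathbf Cw\}$ has dimension at most $1$.}

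{\bf Proof.} Put $Z'=\{\gamma\in\SL(2,\mathbf C)\mid D(T_\gamma)=0\}$. By Lemma 4.3, $Z\subset Z'$.
Since $D\neq0$ and $T_\gamma$ is not constant, we have $\dim Z'\leq2$.

Let $J\cong\mathbf C^{\times}$ be the centralizer of $s$ in $\SL(2,\mathbf C)$, and let
$J_0=\{z\in J\mid zwz^{-1}\in\mathbf Cw\}$. This is an algebraic subgroup of $J$ which does not
contain $s$, so it is finite. As $T_{z\gamma}=T_\gamma$ for $z\in J$, multiplication defines
a morphism $J\times Z\to Z'$. If $z\gamma=z'\gamma'$ with $z,z'\in J$ and $\gamma,\gamma'\in Z$,
then $z^{-1}z'\in J_0$ by (4.1). So the fibers of this morphism are finite, and
$1+\dim Z\leq2$. \qed

\medskip

{\bf 4.4. Proof of Proposition 4.1.} Let $\Sigma$ be the finite set of primes $q$ such that
$q\mid2m$ or $q\leq4\deg D$. By Lemma 4.2 and the Chinese remainder theorem, the elements which are
good at all $q\in\Sigma$ include a coset of a principal congruence subgroup of $\SL(2,\mathbf Z)$.
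Such a coset is Zariski dense in the three dimensional group $\SL(2,\mathbf C)$.
On the other hand, by Lemma 4.4, the closure of $\{u^{-t}\gamma\mid t\in\mathbf C,\ \gamma\in Z\}$
has dimension at most $2$. Hence we can choose $\delta\in\SL(2,\mathbf Z)$ which is good at
all $q\in\Sigma$ and satisfies
\begin{equation}
u^t\delta\notin Z\qquad\text{for every } t\in\mathbf C.
\tag{4.4}
\end{equation}

By (3.1), we have $I(u^t\delta)=(f_1(t),f_2(t))$ for $t\in\mathbf Z$, where $f_1,f_2\in\OO[t]$ are
$$
f_1(t)=(Y_{u^t\delta})_{11},\qquad f_2(t)=(Y_{u^t\delta})_{12}+(Y_{u^t\delta})_{21}.
$$
By (4.4), these polynomials have no common complex root. So the ideal which they generate
in $\OO[t]$ contains a nonzero rational integer $e$. Then $e\in I(u^t\delta)$ for all $t\in\mathbf Z$.
Consequently $u^t\delta$ is good at every prime $q\notin\Sigma$ which does not divide $e$,
whatever $t\in\mathbf Z$ is.

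Let $q\notin\Sigma$ be a prime factor of $e$, and let $\qq\mid q$. Since $q$ is odd, $D$ is nonzero
modulo $\qq$, and $T_{u^t\delta}$ is a nonconstant polynomial in $t$ modulo $\qq$ by (4.3).
Hence $D(T_{u^t\delta})$ has at most $2\deg D$ roots in $\OO/\qq$. As $q>4\deg D$, there is
$t_q\in\mathbf Z$ which is not a root modulo any $\qq\mid q$. By Lemma 4.3, $u^{t_q}\delta$ is good at $q$.

Finally take $t\in\mathbf Z$ such that
$$
t\equiv0\pmod{q^2}\quad(q\in\Sigma),\qquad t\equiv t_q\pmod q\quad(q\mid e,\ q\notin\Sigma).
$$
Then $\gamma=u^t\delta$ is good at every prime, that is, $I(\gamma)=m\OO$.
This proves Proposition 4.1, and with it the Theorem. \qed

\heading{\S5. A comparison of two constructions}

Both (1) and our presentations exhibit a finite group as a one-relator quotient of the braid group
$\langle x,y\mid x^2=y^3\rangle$. They differ in the following respects.

(i) In (1) the prime $p$ appears in the exponents, and the relator is explicit.
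In (5) it is carried by the words $W$ and $C$. These can be found by a finite search,
since $I(\gamma)$ is computable, but we have no closed formula for them.

(ii) The presentation (1) needs no congruence condition on $p$. Our condition cannot be
removed within the present construction. If $\epsilon$ is not a square modulo $\pp$, then
$w$ and $b$ are not conjugate in $\PGL(2,\OO/\pp)$, and no relation of the form (3.2) holds there.
If $p\equiv\pm1\pmod5$, then $\mathbf F_{p^2}$ is not a residue field of $\OO$.
Thus three quarters of the groups $\SL(2,p^2)$ are left undecided.

(iii) For fields of higher degree it is natural to replace (2.2) by $u_{i+k}=u_iu_{i+1}$ with $k>2$.
By an argument of Baumslag [B], this relation together with $c=1$ makes all the $u_i$ commute;
the bounded presentations of [CRW1] and [GKKL2] rest on arguments of this kind.
The calculation (2.4) remains valid for every $k$, with the obvious changes of exponents.
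But (2.3) is an instance of Nielsen's observation that an automorphism of a free group of rank two
preserves the commutator of a basis up to conjugacy and inversion.
We know no substitute for it when $k>2$.

\bigskip

\end{document}
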